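# A short proof of the degeneration from $q$-Painlevé VI to Painlevé VI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreyfus and Heu showed that, as $q\to1$, Sakai's space of initial conditions for $q$-Painlevé VI degenerates to Okamoto's space for Painlevé VI. They also showed that the equation and its discrete solutions degenerate. We give a short, self-contained proof of all three statements. The family of spaces is given by two polynomial equations in which one may set $q=1$, and the limit of the dynamics comes from one exact linear equation. As a by-product, discrete orbits converge on the whole of Okamoto's space, including through poles.

## 1. The theorem

Fix $\theta=(\theta_0,\theta_1,\theta_t,\theta_\infty)\in\mathbb C^4$. The subscript $t$ is only a label. Put
$$\varepsilon=q-1,\qquad \Theta_i=1+\frac{\varepsilon\theta_i}2,\qquad c_i=\frac{\theta_i^2}{4\Theta_i}\ \ (i=0,1,t),\qquad c_\infty=\frac{\theta_\infty(\theta_\infty-2)}{4\Theta_\infty}.$$
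We use four quadratics, each written in two ways:
$$\begin{aligned}
A(y)&=(y-t\Theta_t)(y-t/\Theta_t)&&=(y-t)^2-\varepsilon^2c_t\,ty,\\
B(y)&=(y-\Theta_1)(y-1/\Theta_1)&&=(y-1)^2-\varepsilon^2c_1\,y,\\
C(x)&=(x-t\Theta_0)(x-t/\Theta_0)&&=(x-t)^2-\varepsilon^2c_0\,tx,\\
D(x)&=(x-1/\Theta_\infty)(qx-\Theta_\infty)&&=(x-1)(qx-1)-\varepsilon^2c_\infty\, x.
\end{aligned}\tag{1}$$

**The equations.** The $q$-Painlevé VI equation of Jimbo and Sakai [JS], normalized as in [DH], is the map $\Phi:(y,z,t)\mapsto(\bar y,\bar z,qt)$ given by
$$qz\bar z=\frac{A(y)}{B(y)},\qquad \frac{y\bar y}{q}=\frac{C(\bar z)}{D(\bar z)}.\tag{2}$$
The change of variables of [DH], from $z$ to $Z$ or to $v$, is
$$qz\,u=A(y),\qquad\text{where}\quad u=P+\varepsilon v,\quad v=yPZ,\quad P=(y-1)(y-t).\tag{3}$$
Painlevé VI is the system $y'=\partial_ZH$, $Z'=-\partial_yH$, where
$$H=\frac{yP}{t(t-1)}\Big(Z^2+\frac Z{y-t}\Big)-\frac14\Big(\frac{\theta_\infty(\theta_\infty-2)\,y}{t(t-1)}+\frac{\theta_0^2}{(t-1)y}+\frac{\theta_t^2}{y-t}-\frac{\theta_1^2}{t(y-1)}\Big).$$
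Let $U=\{(y,Z,t)\in\mathbb C^3: t\ne0,1,\ y\ne0,1,t\}$. Let $\mathcal O$ be the ring of rational functions of $(y,Z,t,q)$ that are regular at every point of $U\times\{1\}$. For any variable $w$, write $\partial_{q,w}f=(f(qw)-f(w))/(\varepsilon w)$.

**The spaces.** Whenever we discuss these, we assume as in [DH] that $\theta_0\theta_1\theta_t(\theta_\infty-1)\ne0$.

*Sakai's surface* [S] is $\mathbb P^1_y\times\mathbb P^1_z$ blown up at the eight points
$$z=A(y)=0,\qquad 1/z=B(y)=0,\qquad y=C(qz)=0,\qquad 1/y=D(z)=0.$$
Its boundary consists of the strict transforms of the four lines $y=0,\infty$ and $z=0,\infty$.

Let $\mathbb F_2$ be two copies of $\mathbb C\times\mathbb P^1$ glued by $(\hat y,\hat v)=(1/y,v/y^2)$. *Okamoto's surface* [O] is $\mathbb F_2$ blown up at the eight points
$$(y,v)=\big(0,\pm\tfrac{t\theta_0}2\big),\ \big(1,\pm\tfrac{(t-1)\theta_1}2\big),\ \big(t,\pm\tfrac{t(t-1)\theta_t}2\big),\qquad(\hat y,\hat v)=\big(0,-\tfrac{\theta_\infty}2\big),\ \big(0,\tfrac{\theta_\infty}2-1\big).$$
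Its boundary consists of five $(-2)$-curves: the section $\Sigma=\{v=\infty\}$ and the strict transforms $F_i$ of the fibres $y=i$, for $i=0,1,t,\infty$.

In both cases the *space of initial conditions* is the complement of the boundary.

Let $T\subset(\mathbb C^*)^2$ be the set of pairs $(t,q)$ such that either

- $q=1$ and $t\neq1$, or
- $q\ne1$, all $\Theta_i\ne0$, and each of $AB$, $C$, $D$ has simple roots.

It contains every pair allowed in [DH]. It is open, because near $q=1$ the two roots of $A,B,C,D$ differ by $\varepsilon t\theta_t$, $\varepsilon\theta_1$, $\varepsilon t\theta_0$, $\varepsilon(\theta_\infty-1)$ respectively, up to $O(\varepsilon^2)$.

**Theorem** (Dreyfus–Heu).

**(a) Spaces.** *There is a smooth proper family of surfaces over $T$, with a boundary divisor, such that:*

- *the fibre at $(t,1)$ is Okamoto's surface with its boundary;*
- *for $q\ne1$, the change of variables (3) is an isomorphism from Sakai's surface with its boundary onto the fibre at $(t,q)$;*
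- *as $q\to1$, the boundary components $y=0$, $y=\infty$, $z=0$ specialize to $F_0$, $F_\infty$, $\Sigma$, and the component $z=\infty$ breaks into $\Sigma+F_1+F_t$.*

*Thus the complement $\Omega$ of the boundary is a smooth family whose fibres are Sakai's spaces for $q\neq1$ and Okamoto's spaces for $q=1$.*

**(b) Equations.** *For every $\theta\in\mathbb C^4$ there are $R_1,R_2\in\mathcal O$ such that, in the coordinates $(y,Z)$, equation (2) reads*
$$\frac{\bar y-y}{\varepsilon t}=\partial_{q,Z}H+\varepsilon R_1,\qquad\frac{\bar Z-Z}{\varepsilon t}=-\partial_{q,y}H+\varepsilon R_2.$$

**(c) Solutions.** *Let $\theta\in\mathbb C^4$ and $m=(y_0,Z_0,t_0)\in U$, and let $(y(t),Z(t))$ be the solution of Painlevé VI through $m$. There are $y_n,Z_n\in\mathbb C(q)$ such that $\Phi^n(m)=(y_n(q),Z_n(q),q^nt_0)$ for all $n\geq0$ and all $q$ outside a countable set. Put*
$$a_n(q)=\frac1{\varepsilon^n}\sum_{j=0}^n(-1)^{n-j}\binom nj\,y_j(q),$$
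*and let $a_n^*(q)$ be the value at $t_0$ of $t^n\partial_{q,t}^n$ applied to the discrete solution $q^jt_0\mapsto y_j(q)$. Then $a_n$ and $a_n^*$ are regular at $q=1$, and for $q$ near $1$,*
$$y(qt_0)=\sum_{n\ge0}\frac{a_n(1)}{n!}(\log q)^n=\sum_{n\ge0}\frac{a_n^*(1)}{n!}(q-1)^n.$$
*The same holds for $Z$.*

In the arXiv version of [DH], part (a) is Proposition 4.4 together with §4.3, part (b) is Theorem 3.2, and part (c) is Theorem 3.3.

Part (c) includes a necessary correction. That version pairs $a_n(1)$ with $(q-1)^n$, which is false in general, as shown at the end of §5. The two series above are the two natural repairs.

## 2. Previous work and what is new

Jimbo and Sakai [JS, §5] introduced essentially the variable $Z$ and stated the formal limit of (2), without the calculation. A formal limit in bilinear form appears in [ORGT, §4]. Joshi, Mazzocco and Roffelsen [JMR] treat the limit of monodromy manifolds, which is a different statement. The only proof of the theorem above that I know is the one in [DH]. The simplifications are as follows.

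- **Part (a).** Dreyfus and Heu compute eight moving points, take their limits, and blow up a threefold along the resulting curves. We obtain the same family from two polynomial equations, (4) below. One blow-up formula then identifies both kinds of fibre and proves smoothness. It also shows that strict transforms commute with restriction to $q=1$, which is implicit in [DH].
- **Part (b).** The proof in [DH, §2.3.3] expands nested fractions to second order and ends with "tedious but straightforward calculations", which are omitted. We replace this by the exact linear equation (8), which also controls the poles of the remainders.
- **Part (c).** The $q$-chain rule and the recursion on remainders in [DH, §3.3.2] are replaced by the observation that $\Phi$ acts on $\mathcal O$.

No result of [DH] is used, and no Lax pair is needed. Section 6 is not part of the proof. It shows that $\Phi$ extends holomorphically across the whole special fibre of $\Omega$, a statement I have not found in the literature.

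The tools are classical. Equations of the form $fk=g$ are the affine modifications of [KZ]. Reading (3) as a blow-up in two ways is the elementary transformation of ruled surfaces, also used in [S] and [DH].

## 3. Proof of (a)

We use only the definition of a blow-up. Let $f,g$ be holomorphic functions on a surface $M$, with $df\wedge dg\ne0$ on the *centre* $\{f=g=0\}$. Then:

> $(*)$ The blow-up of the centre is $\{fk=g\}\subset M\times\mathbb P^1_k$, and the strict transform of $\{f=0\}$ is $\{k=\infty\}$.

If $f,g$ depend holomorphically on parameters, the same equation defines a smooth family whose fibres are these blow-ups, with these strict transforms. Indeed $f$, $g$ and the parameters are local coordinates along the centre.

By (1), we have $AB=P^2-\varepsilon^2Q$ with $Q=c_t\,ty(y-1)^2+c_1yA$. Put $\hat u=u/y^2$ and $\hat Q=Q/y^4$, which are polynomials in $\hat y,\hat v$. Note that $Q$ vanishes at $y=0$ and $\hat Q$ vanishes at $\hat y=0$. On the two charts of $\mathbb F_2\setminus\Sigma$, consider the equations
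$$\boxed{\;yu\cdot k=g:=v^2-Q-c_0tu,\qquad \hat y\hat u\cdot\hat k=\hat g:=\hat v^2-\hat Q+(\hat v-c_\infty)\hat u.\;}\tag{4}$$
Their centres agree on the overlap, since $g=y^4\hat g$ on $\{u=0\}$. We identify the centre in each fibre.

**The case $q=1$.** Here $u=P$, so the centre lies on the fibres $y=0,1,t,\infty$. On these, the right-hand sides of (4) are
$$v^2-c_0t^2,\qquad v^2-c_1(t-1)^2,\qquad v^2-c_tt^2(t-1)^2,\qquad\hat v^2+\hat v-c_\infty.$$
Their zeros are simple and are Okamoto's eight points.

**The case $q\ne1$.** Now $u$ and $\hat u$ are fibre coordinates on $\mathbb F_2$. By (1),
$$\varepsilon^2g=AB\ \text{ on }\{u=0\},\qquad\varepsilon^2g=C(u)\ \text{ on }\{y=0\},\qquad\varepsilon^2\hat g=D(\hat u)\ \text{ on }\{\hat y=0\}.\tag{5}$$
So the centre again consists of eight simple zeros, none at a crossing of these curves.

Away from the roots of $A$, the equation $qz\,u=A(y)$ is an isomorphism between $\mathbb P^1\times\mathbb P^1$ and $\mathbb F_2$. Near those roots it has the form $(*)$ in two ways, with $k=u$ or with $k=qz$. Hence it defines both the blow-up of $\mathbb P^1\times\mathbb P^1$ at $z=A=0$ and the blow-up of $\mathbb F_2$ at $u=A=0$. It matches the line $z=0$ with $\Sigma$, and the line $z=\infty$ with $\{u=0\}$.

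On $y=0$ it reads $u=t^2/(qz)$, and on $y=\infty$ it reads $\hat u=1/(qz)$. So Sakai's other six points become
$$u=B=0,\qquad y=C(u)=0,\qquad \hat y=D(\hat u)=0.$$
By (5), Sakai's surface is therefore $\mathbb F_2$ blown up at the centre of (4).

**The family.** The hypothesis of $(*)$ holds at every point of $T$. By the implicit function theorem, the centre consists locally over $T$ of eight disjoint sections of $\mathbb F_2\times T$. Blowing it up gives a smooth proper family with the required fibres.

Take as boundary $\Sigma$ together with the strict transforms of $\{y=0\}$, $\{y=\infty\}$ and the closure of $\{u=0\}$. By $(*)$, these strict transforms may be computed fibre by fibre. For $q\ne1$ they form Sakai's boundary.

In the coordinate $w=1/v$, the closure of $\{u=0\}$ is
$$(y-1)(y-t)\,w+\varepsilon=0,$$
and similarly in the other chart. At $\varepsilon=0$ it becomes $F_1+F_t+\Sigma$. The other three components specialize to $\Sigma$, $F_0$ and $F_\infty$. $\square$

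In particular, $\Omega$ is the union of the two hypersurfaces (4) of $\mathbb C^3\times T$, with $k$ and $\hat k$ finite.

## 4. Proof of (b)

Write $f\equiv h$ if $f$ and $h$ lie in $\mathcal O$ and agree at $q=1$. In that case $f-h\in\varepsilon\mathcal O$. An element of $\mathcal O$ with no zero on $U\times\{1\}$ is a unit. Put $\delta f=(f\circ\Phi-f)/\varepsilon$.

Let $x=\bar z$ and $p=yZ$. Define $a$ and $b$ by
$$x=a\,\frac{y-t}{y-1}=\frac bq\,\frac{\bar y-qt}{\bar y-1},\qquad\text{equivalently}\qquad y=\frac{x-ta}{x-a},\quad\bar y=\frac{x-tb}{x-b/q}.\tag{6}$$
By (2) and (3), $x=P(1+\varepsilon p)/B$. This relation and (3) at time $qt$ give, using (1),
$$1+\varepsilon p=a\Big(1-\frac{\varepsilon^2c_1y}{(y-1)^2}\Big),\qquad1+\varepsilon\bar p=\frac1b\Big(1-\frac{\varepsilon^2c_t\,qt\bar y}{(\bar y-qt)^2}\Big).\tag{7}$$
Thus $a\equiv1$, and the following are units:
$$x\equiv\frac{y-t}{y-1},\qquad x-1\equiv\frac{1-t}{y-1},\qquad x-t\equiv y(x-1).$$
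Now (2) gives $y\bar y\equiv(x-t)^2/(x-1)^2\equiv y^2$. So $\bar y\equiv y$, and $b\equiv1$ by (6). We may therefore write
$$a=1+\varepsilon r,\qquad b=1-\varepsilon s,\qquad d:=ab-1=\varepsilon(r-s)-\varepsilon^2rs,$$
with $r,s\in\mathcal O$ and $r\equiv p$.

**The key step.** Equations (2) and (6) express $y\bar y/q$ as a fraction in two ways:
$$\frac{y\bar y}q=\frac{C(x)}{D(x)}=\frac{(x-ta)(x-tb)}{(x-a)(qx-b)}.$$
Hence the difference of the numerators is $y\bar y/q$ times the difference of the denominators. Since
$$a+b-2=d+\varepsilon^2rs,\qquad qa+b-q-1=d+\varepsilon^2(rs+r),$$
this says, by (1), that
$$t\big[(x-t)\,d+\varepsilon^2x(rs-c_0)\big]=\frac{y\bar y}q\big[(x-1)\,d+\varepsilon^2x(rs+r-c_\infty)\big].\tag{8}$$
Read (8) as a linear equation for $d$. Its coefficient is a unit:
$$t(x-t)-\frac{y\bar y}q(x-1)\equiv y(t-y)(x-1)\equiv(t-1)xy.$$
Hence $d\in\varepsilon^2\mathcal O$. This forces $s\equiv r\equiv p$, and then (8) gives
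$$\frac d{\varepsilon^2}\equiv\frac{y(p^2+p-c_\infty)-t(p^2-c_0)/y}{t-1}.$$

**Hamilton's equations.** Divide the second equation of (7) by the first, subtract $1$, and divide by $\varepsilon^2$. The result is
$$\delta p\equiv\frac{c_1y}{(y-1)^2}-\frac{c_t\,ty}{(y-t)^2}-\frac{y(p^2+p-c_\infty)-t(p^2-c_0)/y}{t-1}.\tag{9}$$
Next, (6) gives $(\bar y-y)(x-b/q)=t(a-b)-y(a-b/q)$. Here $(a-b)/\varepsilon\equiv2p$ and $(a-b/q)/\varepsilon\equiv2p+1$, so
$$\delta y\equiv\frac{(y-1)\big(2(y-t)p+y\big)}{t-1}.\tag{10}$$
In the variables $(y,p)$ we have $tH\equiv K$, where
$$K=\frac{(y-1-t+t/y)\,p^2+(y-1)p-c_\infty y-c_0t/y}{t-1}+\frac{c_1}{y-1}-\frac{c_t\,t}{y-t}.$$
So (9) and (10) say that $\delta p\equiv-yK_y$ and $\delta y\equiv yK_p$. Since $\delta Z=(\delta p-Z\,\delta y)/\bar y$, we obtain
$$\delta y\equiv yK_p\equiv t\,\partial_ZH,\qquad\delta Z\equiv-K_y-ZK_p\equiv-t\,\partial_yH.\tag{11}$$
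Finally, $\partial_{q,Z}H\equiv\partial_ZH$ because $H$ is a polynomial in $Z$, and $\partial_{q,y}H\equiv\partial_yH$ because $H\in\mathcal O$ and $y$ is a unit. Thus (11) is (b). $\square$

## 5. Proof of (c)

By (11), $\Phi$ is regular at every point of $U\times\{1\}$ and fixes it. So $\sigma f=f\circ\Phi$ and $\delta=(\sigma-1)/\varepsilon$ both map $\mathcal O$ to itself.

In particular, $\sigma^ny$ and $\sigma^nZ$ are regular at $(m,1)$, hence at all but finitely many points of the line $\{m\}\times\mathbb C$. Their restrictions to this line are the required $y_n$ and $Z_n$.

By (11) and the ordinary chain rule,
$$\delta f\equiv Vf\quad\text{for all }f\in\mathcal O,\qquad\text{where}\quad V=t\,(\partial_t+\partial_ZH\,\partial_y-\partial_yH\,\partial_Z).$$
The operator $V$ respects $\equiv$, since it does not involve $\partial_q$. By induction,
$$\delta^nf\equiv V^nf,\qquad(t^{-1}\delta)^nf\equiv(t^{-1}V)^nf.$$
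The binomial theorem gives $a_n=(\delta^ny)(m,q)$, and by definition $a_n^*=t_0^n\big((t^{-1}\delta)^ny\big)(m,q)$. Along solutions of Painlevé VI, $V$ acts as $t\,d/dt$. So $a_n$ and $a_n^*$ are regular at $q=1$, and
$$a_n(1)=\Big(t\frac d{dt}\Big)^ny\,(t_0),\qquad a_n^*(1)=t_0^n\,y^{(n)}(t_0).$$
The two series in (c) are therefore the Taylor series of $y(qt_0)$ in $\log q$ and in $q-1$. The same argument applies to $Z$. $\square$

This completes the proof of the theorem.

*Why the correction is needed.* We found $a_2(1)=t_0^2y''(t_0)+t_0y'(t_0)$. So $\sum a_n(1)(q-1)^n/n!$ differs from $y(qt_0)$ whenever $y'(t_0)\ne0$, for example whenever $Z_0=0$.

## 6. A complement: convergence through poles

Parts (b) and (c) concern only the open set $U$. The equations (4) let us extend the dynamics to all of Okamoto's space. We keep the hypothesis of (a) and write $\Omega_1=\Omega\cap\{q=1\}$.

**Proposition.** *The map $\Phi$ extends to a holomorphic map from a neighbourhood of $\Omega_1$ to $\Omega$, equal to the identity on $\Omega_1$.*

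*Proof.* Work near a point $m\in\Omega_1$.

For $q\ne1$, the map $\Phi$ is holomorphic. This is Sakai's theorem [S], and it follows by reading each equation of (2) as a blow-up in two ways, as in §3. The first equation identifies Sakai's surface with $\mathbb P^1_y\times\mathbb P^1_{\bar z}$ blown up at
$$\bar z=A(y)=0,\qquad1/\bar z=B(y)=0,\qquad y=C(\bar z)=0,\qquad1/y=D(\bar z)=0.$$
Here $CD$ has simple roots, and $y\bar y$ equals $qt^2$ on $\bar z=0$ and $1$ on $\bar z=\infty$. So the second equation identifies this surface with Sakai's surface at time $qt$. Both identifications preserve the boundary and are holomorphic in $(t,q)$.

Together with (b), this shows that $\Phi$ is holomorphic outside the set $E=\{q=1,\ y\in\{0,1,t,\infty\}\}$, which has codimension two.

We next show that $\bar y$ is a holomorphic map to $\mathbb P^1$ near $m$. By (4), $AB=uu'$ with $u'=P-\varepsilon v+\varepsilon^2(yk+c_0t)$. Hence
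$$x=\bar z=\frac uB=\frac A{u'}=\frac{\hat u}{B(\hat y)}.$$
Since $A$ and $B$ have no common zero, $x$ is a holomorphic map to $\mathbb P^1$. On $\Omega_1$ it equals $(y-t)/(y-1)$. There are three cases for $\bar y=qC(x)/(yD(x))$.

- If $y(m)\ne0,\infty$, then $x(m)\ne1$, so $\bar y$ is holomorphic.
- If $y(m)=0$, then $D(x)\ne0$ at $m$. By (5), $C(x)-\varepsilon^2g$ is divisible by $y$, and by (4) so is $g$. Hence $\bar y$ is holomorphic.
- If $y(m)=\infty$, then $C(x)\ne0$ at $m$, and $D(x)$ is divisible by $\hat y$ in the same way. Hence $1/\bar y$ is holomorphic.

So near $m$ and outside $E$, the map $\Phi$ takes values in a single one of the closed hypersurfaces (4) of $\mathbb C^3\times T$. Holomorphic functions extend across analytic sets of codimension two, so the coordinates of $\Phi$ extend across $E$. The extension is the identity on $\Omega_1$ by continuity. $\square$

In local coordinates $(\xi,q)$ on $\Omega$, the map $\Phi$ therefore has the form
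$$\xi\longmapsto\xi+\varepsilon V(\xi)+O(\varepsilon^2),\tag{12}$$
where $V$ is holomorphic and agrees over $U$ with the vector field of §5. This recovers Okamoto's theorem [O] that Painlevé VI is regular on his whole space. It also exhibits $\Phi$ as an Euler scheme for $V$, so the usual error estimate applies.

**Corollary.** *Let $\tau\in\mathbb C^*$, and let $\gamma:[0,1]\to\Omega_1$ be a solution of Painlevé VI along the path $t=t_0e^{s\tau}$, $0\le s\le1$, possibly passing through poles of $y$. Let $m_N\in\Omega$ lie over $(t_0,e^{\tau/N})$, with $m_N\to\gamma(0)$. Then, for any Riemannian metric on $\Omega$,*
$$\max_{0\le n\le N}\operatorname{dist}\big(\Phi^n(m_N),\gamma(n/N)\big)\longrightarrow0\qquad(N\to\infty).$$

*Proof.* Cut $\gamma$ into finitely many arcs, each in a chart where (12) holds. On one arc, starting at index $n_0$, let $e_n$ be the error in the coordinate $\xi$. Since $\gamma'=\tau V(\gamma)$ and $\varepsilon=\tau/N+O(N^{-2})$, there is a constant $L$ such that
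$$e_{n+1}\le(1+L/N)\,e_n+L/N^2$$
as long as $e_n$ is small. By induction $e_n\le e^L(e_{n_0}+1/N)$, so for large $N$ the orbit is defined and stays in the chart. Apply this to the arcs in turn. $\square$

## References

[DH] T. Dreyfus and V. Heu, *Degeneration from difference to differential Okamoto spaces for the sixth Painlevé equation*, Ann. Fac. Sci. Toulouse Math. (6) **32** (2023), 969–1041. Numbering and quotations refer to arXiv:2005.12805.

[JMR] N. Joshi, M. Mazzocco and P. Roffelsen, *Segre surfaces and geometry of the Painlevé equations*, arXiv:2405.10541.

[JS] M. Jimbo and H. Sakai, *A $q$-analog of the sixth Painlevé equation*, Lett. Math. Phys. **38** (1996), 145–154.

[KZ] S. Kaliman and M. Zaidenberg, *Affine modifications and affine hypersurfaces with a very transitive automorphism group*, Transform. Groups **4** (1999), 53–95.

[O] K. Okamoto, *Sur les feuilletages associés aux équations du second ordre à points critiques fixes de P. Painlevé*, Japan. J. Math. **5** (1979), 1–79.

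[ORGT] Y. Ohta, A. Ramani, B. Grammaticos and K. M. Tamizhmani, *From discrete to continuous Painlevé equations: a bilinear approach*, arXiv:solv-int/9603002.

[S] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. **220** (2001), 165–229.
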